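# Two Hands Build the Sierpinski Triangle (unless it is a tree)

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how many hands are needed to self-assemble, up to scale, the two discrete Sierpinski triangles studied in tile assembly. Chalk et al. built the non-tree triangle with three hands and conjectured that three are necessary. We refute this conjecture with a two-handed system of 126 tile types that works at temperature 2 and scale 2. We also build the unscaled triangle with three hands and eight tile types, where the previous construction used six hands. For the standard, tree-shaped triangle, we prove their other conjecture: no scale, temperature or number of hands suffices. The proof uses a splicing lemma for hierarchical assembly, which also gives a polynomial lower bound on the two-handed tile complexity of constant-height rectangles at every fixed temperature.

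# 1 Introduction

The *Sierpinski triangle* has been a benchmark for algorithmic self-assembly from the start. Winfree [14] gave a small tile set that paints it on a solid quadrant, and this design was later realized in DNA [12]. Assembling the *shape*, with its holes left empty, is much harder. The parts of the triangle meet at narrow necks, so a fixed tile set must coordinate arbitrarily large pieces that barely touch.

**Counting hands.** In the *abstract Tile Assembly Model* (*aTAM*) [14], single tiles attach to an assembly that grows from a seed. In the *Two-Handed Assembly Model* (*2HAM*) there is no seed, and any two assemblies may combine. The *$h$-handed model* (*$h$-HAM*) of Chalk et al. [5] lets up to $h$ assemblies combine in one step. The usual goal for an infinite shape in these models is *finite self-assembly*, introduced by Cannon et al. [4]: whatever the system has built so far can still grow into the shape.

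**Two triangles, two conjectures.** The standard discrete Sierpinski triangle is a tree. It does not strictly self-assemble in the aTAM [9], even when scaled [2, 6], although it can be built at scale 2 if tiles may signal and detach [11]. Cannon et al. [4] showed that it does not finitely self-assemble in the 2HAM at scale 1. Chalk et al. observed that this proof extends to any number of hands, and conjectured that the same holds at every scale [5, Section 2].

They also introduced a discretization that keeps the cycle around each hole, which we call the *gasket*. They proved that the aTAM cannot build it at any scale, built it with six hands at scale 1 and with three hands at scale 3, and conjectured that three hands are the minimum [5, Section 3].

There was good reason to believe this. Each stage of the gasket consists of three copies of the previous stage, and any two copies touch in just one place. The first two copies to be joined therefore have no evident way to check that they are the same size. Two hands do build the Sierpinski carpet, the other 4-sided fractals and the U fractal [5, 7, 8], but in those shapes neighboring copies touch in places that are far apart. Fractals that self-assemble in the aTAM are also known [3].

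**Our results.** We settle both conjectures, one in each direction (see Table 1).

**Constructions:** [Sections 3 and 4]

1. The gasket finitely self-assembles with two hands, at temperature 2 and scale 2, from 126 tile types.
2. The gasket finitely self-assembles with three hands, at temperature 2 and scale 1, from 8 tile types.

**Impossibility:** [Section 5]

3. The tree triangle does not finitely self-assemble at any scale or temperature, with any number of hands.
4. As a by-product, a $k\times n$ rectangle requires at least $n^{1/k}/(2k(\tau+1))$ tile types in the 2HAM at temperature $\tau$.

| Shape | Hands | Scale | Tile types | Reference |
|---|---|---|---|---|
| gasket | aTAM | any | impossible | [5] |
| gasket | 6 | 1 | 30 | [5] |
| gasket | 3 | 3 | 990 | [5] |
| gasket | **3** | **1** | **8** | thm. 4.1 |
| gasket | **2** | **2** | **126** | thm. 3.1 |
| tree | aTAM | any | impossible | [2] |
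| tree | any | 1 | impossible | [4, 5] |
| tree | **any** | **any** | **impossible** | thm. 5.1 |

Table 1: Self-assembly of the two Sierpinski triangles. New results are in bold.

**Measuring with two hands.** Our main construction takes its idea from the staircases of Cannon et al. [4, Section 3]. There, steps of every height assemble independently, and two widely separated strength-1 glues allow only steps of matching heights to bind. We apply this test to a thin V-shaped *caliper* whose arms grow to arbitrary lengths. A caliper binds to a triangle only when both arms match the triangle's side. It then outlines the next hole and measures the two remaining copies, one at a time.

From [5] we borrow three devices: leaving the sides of a copy untiled until later, building a piece along a path so that its end glues certify that it is complete, and (in Section 4) closing a loop of three weak bonds. Our splicing lemma is a multi-handed analog of the window movie lemma of Meunier et al. [10], which Barth et al. [2] applied to fractals in the aTAM. As in the scale-1 proof of [4], we put a large branch where a small one belongs.

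# 2 Preliminaries and notation

## 2.1 The $h$-handed assembly model

A *tile type* is a unit square that cannot be rotated and has at most one *glue* on each side. Each glue has a positive integer *strength*. An *assembly* over a finite set $T$ of tile types is a nonempty partial function $\alpha:\mathbb Z^2\dashrightarrow T$. Adjacent tiles form a *bond* if their abutting glues are equal. A glue is *exposed* if it faces an empty cell. An assembly is *$\tau$-stable* if every division of its tiles into two nonempty sets cuts bonds of total strength at least $\tau$.

An *$h$-HAM system* is a tile set $T$ together with a *temperature* $\tau$. Its *producible* assemblies are the single tiles and, recursively, the $\tau$-stable unions of at most $h$ producible assemblies with pairwise disjoint domains. The 2HAM is the case $h=2$.

An assembly $\alpha_0$ *grows into* $\beta$ if $\beta$ is the union of a finite or infinite sequence $\alpha_0,\alpha_1,\ldots$ in which each $\alpha_{i+1}$ is formed in one step from $\alpha_i$ and at most $h-1$ other producible assemblies. Following [4, 5], a shape $X\subseteq\mathbb Z^2$ *finitely self-assembles* in a system if every producible assembly grows into an assembly whose domain is a translate of $X$.

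**Observation 2.1.** *A disjoint union of stable pieces is stable if and only if every coloring of the pieces that uses exactly two colors cuts bonds of total strength at least $\tau$.*

At temperature 2, we call glues and bonds of strength 2 *strong*, and those of strength 1 *weak*.

## 2.2 The two Sierpinski triangles

The *scaling* $X^{(c)}$ replaces each point of $X$ with a $c\times c$ block.

**Definition 2.2.** Let $\Sigma_0=\{(0,0)\}$ and $\Sigma_{s+1}=\Sigma_s\cup(\Sigma_s+(2^s,0))\cup(\Sigma_s+(0,2^s))$. The *tree triangle* is $\Sigma=\bigcup_s\Sigma_s$. Equivalently, $\Sigma$ consists of the pairs of nonnegative integers whose binary expansions have no 1 in a common position.

**Definition 2.3** ([5]). Let $G_0=\{-1,0\}\times\{0,1\}$ and $G_{s+1}=G_s\cup(G_s+2^s(1,2))\cup(G_s+2^s(-1,2))$. The *gasket* is $G=\bigcup_sG_s$.

The gasket stands on its apex. Each $G_{s+1}$ has a bottom copy, a right copy and a left copy of $G_s$.

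# 3 Are two hands enough for the gasket?

**Theorem 3.1.** *The shape $G^{(2)}$ finitely self-assembles in a 2HAM system with 126 tile types at temperature 2.*

We will prove Theorem 3.1 in Lemmas 3.5 through 3.8.

Intuitively, each triangle leaves a thin groove empty along its two slanted sides. It may grow a *plug* from each upper corner, and with both plugs it can act as a bottom copy. A caliper of the right size binds to the two plugs. The right and left copies then attach, each binding to one plug and to the caliper's vertex, and the arms of the caliper fill their inner grooves. A caliper never commits to a size before it binds, so none is wasted: it can always keep growing until it fits some triangle.

## 3.1 The tile set

Translate $G^{(2)}$ four cells to the east, so that $G_1^{(2)}$ becomes
$$U=(\{2,\ldots,5\}\times\{0,\ldots,3\})\cup(\{0,\ldots,7\}\times\{4,\ldots,7\}).$$
For $(i,j)\in\mathbb Z^2$, *site* $(i,j)$ is the set $U+i(4,8)+j(-4,8)$. Distinct sites are disjoint, and our target is the union of the sites $(i,j)\in\Sigma$. We write $\langle x,y\rangle$ for the cell of a site that corresponds to $(x,y)\in U$.

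The construction is symmetric under the *mirror* $x\mapsto 7-x$, which exchanges sites $(i,j)$ and $(j,i)$. Every definition and statement below comes with its mirror image, in which "left" and "right" are exchanged.

Each site is divided into four zones, shown in Figure 1(a): the *core*, the *base*, and the *left* and *right corners*. The *left groove* between sites $(i,j)$ and $(i,j+1)$ consists of the twelve cells

- $\langle2,4\rangle,\langle1,4\rangle,\langle0,4\rangle,\langle0,5\rangle,\langle0,6\rangle,\langle0,7\rangle$ of site $(i,j)$, and
- $\langle4,0\rangle,\langle3,0\rangle,\langle2,0\rangle,\langle2,1\rangle,\langle2,2\rangle,\langle2,3\rangle$ of site $(i,j+1)$.

```
(a)                        (b)
7  L L # # # # R R         . . # # # # v v v v # # # # . .
6  L L # # # # R R         . . # # # # v v v v # # # # . .
5  L L # # # # R R         . . # # # # v v v v # # # # . .
4  L L L B B R R R         . . . p p v v v v v v p p . . .
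3      B B B B                 . p p p         p p p .
2      B B B B                 . p p p         p p p .
1      B B B B                 . p p p         p p p .
0      B B B B                 . . . p         p . . .
   0 1 2 3 4 5 6 7                 . p # # # # p .
                                   . p # # # # p .
                                   . p # # # # p .
                                   . . . . . . . .
                                       . . . .
                                       . . . .
                                       . . . .
                                       . . . .
```

Figure 1: (a) The core (#), base (B) and corners (L, R) of a site. (b) The stage of size 2 that is open on both sides, with cores (#), plugs (p), the caliper (v) and cells still to be filled (.).

The tiles form three paths: the *body*, the *caliper* and the *cup*. Table 2 gives the right half of each path as a first cell followed by compass moves. The left half is the mirror image. The first cells of the two halves are adjacent, and we call their tiles the *middle tiles*.

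| Path | First cell | Initial moves | Remaining moves |
|---|---|---|---|
| body | $\langle4,5\rangle$ of site $(0,0)$ | $N^2ES^2$ | $EN^6ES^2EN^3W$ |
| caliper | $\langle0,4\rangle$ of site $(0,-1)$ | $N^3ES^3E$ | $S^4E^2S^4E^2$, repeated forever |
| cup | $\langle4,4\rangle$ of site $(0,0)$ | $S^4EN^3$ | $NE^2N^4E^2N^3$, repeated forever |

Table 2: The right halves of the three paths.

The right half of the body has six core tiles, ending at $\langle5,5\rangle$. These are followed by the fifteen tiles of the *right plug*, which ends at $\langle3,4\rangle$ of site $(1,0)$. Each of these tiles has its own type. Each half of the caliper and of the cup has nine initial types, followed by twelve types that repeat periodically. The six halves share no types, so there are $6\cdot21=126$ in all.

Consecutive tiles of a path are joined by a strong glue, named after the type of the tile farther from the middle. Each pair of middle tiles has its own strong glue. The only other glues are the weak glues of Table 3 and their mirror images $\mathrm{tip}_L$, $\mathrm{apex}_L$ and $\mathrm{top}_L$.

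| Glue | Occurs on | and on |
|---|---|---|
| $\mathrm{tip}_R$ | the west side of the right plug's last tile, $\langle3,4\rangle$ | the east side of every tile $\langle2,4\rangle$ in the caliper's right half |
| $\mathrm{apex}_R$ | the south side of the core tile $\langle4,5\rangle$ | the north side of the tile $\langle4,4\rangle$ in the right plug and in the cup |
| $\mathrm{top}_R$ | the south side of the core tile $\langle2,5\rangle$ | the north side of the ninth tile, $\langle2,4\rangle$, in the caliper's right half |

Table 3: The weak glues.

Each tile type belongs to one cell $\langle x,y\rangle$, and every bond respects these positions. We therefore always place assemblies with every tile at its own cell of some site, and translate them only by whole sites.

The caliper of Table 2 has *vertex* $(0,0)$. With vertex $(p,q)$, its right half runs through the sites $(p,j)$ with $j<q$, and its left half through the sites $(i,q)$ with $i<p$. A *fragment* is a nonempty finite run of consecutive tiles of one of the three paths.

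Tracing the moves gives the following.

**Observation 3.2.**

1. *The left plug of the body in site $(i,j)$ and the left groove between $(i,j)$ and $(i,j+1)$ partition the union of the left corner of $(i,j)$ and the base of $(i,j+1)$.*
2. *The first nine tiles of the caliper's right half fill the left corner of their site. Each later period fills the next left groove downward.*
3. *The first nine tiles of both halves of the cup together fill the base of site $(0,0)$. Each later period of its left half fills the next left groove upward.*

## 3.2 Stages

Throughout, sizes are powers of two. Let $V_m$ be the fragment of the caliper with vertex $(m,m)$ that has $9+12(m-1)$ tiles in each half. Its ends are $\langle2,4\rangle$ of site $(m,0)$ and $\langle5,4\rangle$ of site $(0,m)$.

**Definition 3.3.** A *stage of size 1* with apex $(0,0)$ is any fragment of the body. If it contains both middle tiles, it is *right-open* when it ends at the core tile $\langle5,5\rangle$, and *right-plugged* when it contains the whole right plug.

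A *stage of size $2m$* with apex $(0,0)$ is the union of

- a *bottom part*, which is a stage of size $m$ with apex $(0,0)$ that is plugged on both sides;
- the fragment $V_m$;
- optionally a *right part*, which is a left-open stage of size $m$ with apex $(m,0)$; and
- optionally a *left part*, which is a right-open stage of size $m$ with apex $(0,m)$.

It is right-open, or right-plugged, if its right part is present and has that property. Stages with other apexes are translates of these.

A *cupped stage* is a stage together with a fragment of the cup, where both the cup and the body in the apex site contain their two middle tiles and these lie in that site.

We refer to the body fragments in a stage simply as its bodies. The *right body* of a stage of size $n$ with apex $(0,0)$ is the body in site $(n-1,0)$, if there is one. A right part omitted at any depth of the recursion is a *right vacancy*.

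**Observation 3.4.** *Let $P$ be a stage of size $n\ge2$ with apex $(0,0)$.*

1. *Every fragment making up $P$ contains both middle tiles of its path.*
2. *Any body other than the left body of $P$ is the left body of a bottom part or of a right part, at some depth. In the first case it has its whole left plug. In the second it ends at $\langle2,5\rangle$, and a caliper fills the left corner of its site.*
3. *$P$ has at most one right vacancy. If it has one, of size $m$, then $m\le n/2$, the vacancy has apex $(n-m,0)$, and $P$ has no right body.*

*Proof.* Item 1 is immediate. For item 2, go up the recursion from the body for as long as the current stage is a left part. For item 3, the bottom and left parts have right bodies, so by induction they have no right vacancy. A right vacancy is thus either the right part itself or the unique right vacancy of the right part. □

It follows that exactly one stage of size $n$ with apex $(0,0)$ is plugged on both sides. Call it $F_n$. Removing its two outer plugs gives the unique stage $F_n^\circ$ that is open on both sides. Every stage of size $n$ with apex $(0,0)$ is contained in $F_n$, and $F_n$ is contained in $F_{2n}^\circ$. Let $\Omega$ be the union of all the $F_n$ and the whole cup.

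**Lemma 3.5.** *The fragments making up $\Omega$ are pairwise disjoint, and they cover exactly the sites in $\Sigma$.*

*Proof.* We show by induction that, for $n=2^s$, the stage $F_n^\circ$ covers each cell of the sites in $\Sigma_s$ exactly once, and nothing else, except that it leaves empty

- the base of $(0,0)$;
- the left corner of $(0,n-1)$ and the $n-1$ left grooves between $(0,0),\ldots,(0,n-1)$; and
- the mirror images of this corner and these grooves.

For $n=1$, only the core is covered. The stage $F_{2m}^\circ$ consists of three copies of $F_m^\circ$, the two plugs of the bottom copy, and $V_m$.

By Observation 3.2(1), the left plug fills the left corner of $(0,m-1)$ and the base of $(0,m)$, except for the groove between these two sites. By Observation 3.2(2), the right half of $V_m$ fills exactly the empty left corner and left grooves of the right copy. The mirror statements account for the other plug and the other half of $V_m$, which completes the induction.

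In the limit, the empty cells are the base of $(0,0)$ and the grooves along the two outer sides. The cup fills these, by Observation 3.2(3). □

**Lemma 3.6.** *Every fragment and every stage is producible. Every fragment, stage and cupped stage grows into a translate of $\Omega$.*

*Proof.* Fragments assemble and extend one tile at a time along strong bonds. We also have the following three attachments and their mirror images. Each takes place inside $\Omega$, so by Lemma 3.5 it causes no overlap.

- $V_m$ attaches to $F_m$ by $\mathrm{tip}_R$ and $\mathrm{tip}_L$.
- A left-open stage of size $m$ attaches in a right vacancy of size $m$. It binds to the plug by $\mathrm{apex}_R$ and to the caliper by $\mathrm{top}_R$.
- A cup fragment attaches to a stage by $\mathrm{apex}_R$ and $\mathrm{apex}_L$, provided that both have their middle tiles in the apex site.

The first two show by induction that all stages are producible.

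Now take a stage of size $n$, cupped or not. Fill any vacancy with a stage that is open on the inner side and plugged on the outer side, and extend the outer bodies. This gives $F_n$. Attach the middle of the cup if it is missing. Then repeat the following forever: attach $V_n$ and the two parts that complete $F_{2n}$, lengthen the cup at both ends, and double $n$. The result is $\Omega$.

A cup fragment extends to contain its middle tiles and then attaches to $F_1$. A caliper fragment extends to $V_n$ for some large $n$ and then attaches to $F_n$. Both then continue as above. □

## 3.3 Nothing else assembles

It remains to rule out unintended attachments. We first locate the exposed weak glues.

**Lemma 3.7.** *In a stage $P$ of size $n$ with apex $(0,0)$, cupped or not, a weak glue with subscript $R$ can be exposed only as follows.*

1. *$\mathrm{apex}_R$ on a core: in site $(0,0)$, and only if $P$ is not cupped.*
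2. *$\mathrm{top}_R$ on a core: in a site $(0,j)$ with $j\ge0$.*
3. *$\mathrm{tip}_R$ on a plug: in site $(n,0)$.*
4. *$\mathrm{apex}_R$ on a plug: in site $(n,0)$, or in site $(n-m,0)$ if $P$ has a right vacancy of size $m$.*
5. *$\mathrm{top}_R$ on a caliper: in site $(n-m,m-1)$, if $P$ has a right vacancy of size $m$.*
6. *$\mathrm{tip}_R$ on a caliper: in a site other than $(0,0)$ whose cell $\langle2,3\rangle$ is occupied by $P$.*

*Proof.* The weak glues of an attached cup are bonded. A body outside site $(0,0)$ is at the apex of some right or left part, where a whole plug covers $\langle3,4\rangle$ and $\langle4,4\rangle$. This gives item 1.

A body in a site $(i,j)$ with $i>0$ lies on the left side of some right part, where a caliper covers $\langle2,4\rangle$. This gives item 2.

Every right plug, except that of the right body of $P$, belongs to the right body of a bottom part. Its glue $\mathrm{tip}_R$ is bonded to the corresponding caliper. Its glue $\mathrm{apex}_R$ and that caliper's glue $\mathrm{top}_R$ are bonded whenever the corresponding right part is present. With Observation 3.4(3), this gives items 3, 4 and 5.

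Finally, no caliper of $P$ enters site $(0,0)$. The cell below a caliper tile $\langle2,4\rangle$ holds either the next caliper tile or, at the end of the caliper, a tile of the plug. This gives item 6. □

Intuitively, these positions leave just one way for two weak glues to line up at once, namely the intended way.

**Lemma 3.8.** *Every producible assembly is a fragment, a stage or a cupped stage.*

*Proof.* Single tiles are fragments. Let $P$ and $Q$ be disjoint assemblies of the listed kinds whose union is stable. We show that the union is also of a listed kind.

**Case 1: there is a strong bond between $P$ and $Q$.** This bond joins the ends of two fragments, which together form a longer fragment. If $P$ and $Q$ are both fragments, we are done.

Otherwise, at least one of the two joined fragments lies within one half of its path. By Observation 3.4(1), that fragment is all of $P$ or all of $Q$, say $Q$. So $Q$ extends a fragment of the stage $P$ away from its middle tiles.

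It cannot extend a caliper, since the next cell at each end is occupied by a plug. By Observation 3.4(2), it can extend a body leftward only if that body is the left body of $P$: any other body either has its whole left plug or is blocked at $\langle1,5\rangle$. Thus $Q$ extends the outer end of the left body, the outer end of the right body, or the cup. The result is again a stage or a cupped stage.

In the remaining cases there are at least two weak bonds between $P$ and $Q$, and no strong bond.

**Case 2: $P$ is a cup fragment.** Both of its weak glues are used. By Lemma 3.7(1), $Q$ is an uncupped stage with both middle tiles in its apex site, and the union is a cupped stage.

**Case 3: $P$ is a caliper fragment.** Only bodies carry glues that match those of $P$, so $Q$ is a stage, possibly cupped. Let $Q$ have size $n$ and apex $(0,0)$, and let $P$ lie on a caliper with vertex $(p,q)$. By Lemma 3.7(2) and (3), each of the following bonds occurs at most once, and only under the stated condition.

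| $\mathrm{tip}_R$ | $\mathrm{top}_R$ | $\mathrm{tip}_L$ | $\mathrm{top}_L$ |
|---|---|---|---|
| $p=n,\ q>0$ | $p=0,\ q>0$ | $q=n,\ p>0$ | $q=0,\ p>0$ |

The only compatible pair is $\mathrm{tip}_R$ and $\mathrm{tip}_L$. So $p=q=n$, the stage $Q$ is plugged on both sides, and $P$ contains $V_n$. The plugs block any further caliper tile, so $P=V_n$. The union is a stage of size $2n$, cupped if $Q$ is.

**Case 4: $P$ and $Q$ are both stages, possibly cupped.** Suppose first that a caliper tile of $P$ has a $\mathrm{tip}_R$ bond with a plug of $Q$. By Lemma 3.7(6), $Q$ lacks that plug's tile $\langle2,3\rangle$, so $Q$ is just a final piece of the plug. Its only other weak glue is $\mathrm{apex}_R$, in the same site, and by Lemma 3.7(1) $P$ cannot match it. The total strength would be 1. By symmetry, there are no tip bonds at all.

Each bond therefore joins a core of one stage, its *guest*, to a plug or caliper of the other, its *host*. Let the host have size $n$ and apex $(0,0)$, and let the guest have size $k$ and apex $(p,q)$.

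- For an $\mathrm{apex}_R$ bond, Lemma 3.7(1) and (4) show that the guest is uncupped, $p>0$ and $q=0$.
- For a $\mathrm{top}_R$ bond, the host has a right vacancy of some size $m$, and the bond is in site $(n-m,m-1)$. The host's caliper fills the left corner of this site, so the guest's body there ends at $\langle2,5\rangle$. By Lemma 3.7(2) and Observation 3.4(2), it is the guest's left body. Hence the guest has no left vacancy, $p=n-m\ge n/2$, and $q=m-k<n/2$.

In particular, bonds with subscript $R$ have $p>0$ and bonds with subscript $L$ have $q>0$. For a given host, each of the four glues yields at most one bond.

Suppose that two bonds have the same host. An $\mathrm{apex}_R$ bond has $q=0$, so it excludes both bonds with subscript $L$, and likewise for its mirror image. The bonds $\mathrm{top}_R$ and $\mathrm{top}_L$ would give $p\ge n/2$ and $p<n/2$. Up to the mirror, the two bonds are therefore $\mathrm{apex}_R$ and $\mathrm{top}_R$. Then $q=0$, $k=m$ and $p=n-m$. So the guest is an uncupped left-open stage that exactly fills the host's right vacancy, and the union is a stage, cupped if the host is.

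Otherwise $P$ hosts one bond and $Q$ hosts another. Put the apex of $P$ at $(0,0)$ and that of $Q$ at $(p,q)$. Up to the mirror, the bond hosted by $P$ has subscript $R$, so $p>0$. The bond hosted by $Q$ cannot have subscript $R$, which would give $p<0$. Nor can it be $\mathrm{apex}_L$, which would give $p=0$. So it is $\mathrm{top}_L$, whence $q<0$ and $Q$ has a left vacancy. Since $q\ne0$, the bond hosted by $P$ is $\mathrm{top}_R$, whence $Q$ has no left vacancy. This is a contradiction. □

*Proof of Theorem 3.1.* By Lemmas 3.8 and 3.6, every producible assembly grows into a translate of $\Omega$. By Lemma 3.5, the domain of $\Omega$ is a translate of $G^{(2)}$. □

Theorem 3.1 concerns finite self-assembly, the notion for which the conjecture was made. It does not give the stronger notion of [4] that also constrains infinite assemblies, since a caliper can grow forever without binding. It is also consistent with the theorem of [5] that *near perfect* assembly of the gasket needs three hands. That notion requires every producible assembly to be almost a whole stage, and a long caliper is not.

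# 4 Three hands without scaling

With a third hand, neither calipers nor grooves are needed.

**Theorem 4.1.** *The shape $G$ finitely self-assembles in a 3-HAM system with 8 tile types at temperature 2.*

Intuitively, the bottom and right corners of a triangle each choose independently between two forms. The left corner stays neutral, with an empty cell that either of two neighbors may fill. Every combination of choices suits at least one of the three positions in the next stage.

*Proof.* Translate $G$ so that $G_0=\{0,1\}\times\{0,1\}$. In this proof, site $(i,j)$ is $G_0+i(1,2)+j(-1,2)$, and $G$ is the union of the sites in $\Sigma$. The tile types are given in Table 4.

| Tile | Cell | North | East | South | West |
|---|---|---|---|---|---|
| $x$ | $\langle0,0\rangle$ | $s$ | 1 | $\ell$ | |
| $y$ | $\langle1,0\rangle$ | 3 | | | 1 |
| $x'$ | $\langle0,0\rangle$ | $s$ | 2 | | |
| $y'$ | $\langle1,0\rangle$ | 3 | | 4 | 2 |
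| $z$ | $\langle1,1\rangle$ | $\ell$ | | 3 | |
| $z'$ | $\langle1,1\rangle$ | | 5 | 3 | |
| $p$ | $\langle0,1\rangle$ | 4 | | $s$ | |
| $q$ | $\langle0,1\rangle$ | | | $s$ | 5 |

Table 4: The glues $1,\ldots,5$ are strong, and the glues $s$ and $\ell$ are weak.

The strong glues form four *bodies*. Each has a *flat* bottom $\{x,y\}$ or a *plugged* bottom $\{x',y',p\}$, and a flat right side $\{z\}$ or a plugged right side $\{z',q\}$. A body in site $(i,j)$ covers that site except for its *socket* $\langle0,1\rangle$. Its tile $p$, if present, fills the socket of $(i,j-1)$, and its tile $q$ fills the socket of $(i+1,j-1)$.

A *triangle of size 1* with apex $(i,j)$ is a part of a body in that site that is connected by strong bonds. A *triangle of size $2m$* with apex $(i,j)$ is a union of triangles $A,B,C$ of size $m$ with apexes $(i,j)$, $(i+m,j)$, $(i,j+m)$, each two of which are joined by a weak bond.

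The *bottom*, *right* and *left points* of a triangle of size $n$ with apex $(i,j)$ are $(i,j)$, $(i+n,j)$ and $(i,j+n)$. A triangle exposes at most one weak glue for each point, and no others:

- for the bottom point, the south glue of $x$ or $p$ in the body of site $(i,j)$;
- for the right point, the weak glue of $z$ or $q$ in the body of site $(i+n-1,j)$;
- for the left point, the north glue of $x$ or $x'$ in the body of site $(i,j+n-1)$.

Two such glues can bond only if their points coincide and are of different kinds, as one checks for the three possible matches. The three bonds among $A,B,C$ thus use up the six inner points, which proves the list by induction.

**Every producible assembly is a triangle.** Consider a strong bond between two triangles. In a triangle of size at least 2, each body part plays the role of $A$, $B$ or $C$ at size 1. As $A$ it contains $z$ and one of $x,x'$. As $B$ it contains $x$. As $C$ it contains $p$ and $q$, and so lacks at most $x'$. No two of these are disjoint parts of one body. So one of the two triangles has size 1 and merely enlarges a body part of the other, and the union is a triangle.

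The six vectors from one point of a triangle to another have six different directions. Two weak bonds between two triangles would therefore join points of the same kind, which is impossible.

If three triangles combine and some two are bound with strength at least 2, then the step splits into two two-handed steps. Otherwise each pair has exactly one weak bond, and the three bonding points form a closed walk along one side of each triangle.

If two steps of this walk were parallel, all three would be. The walk would then reverse direction at some bond, which would join two points of the same kind. So the steps are pairwise nonparallel, and this forces the three sizes to be equal. The walk traces either the outline of a triangle of that size or its point reflection. The first again joins points of the same kind. The second places the triangles as $A,B,C$, so their union is a triangle.

**Every triangle grows into $G$.** First complete each body. This causes no overlap, because a plug can be missing only at the outer bottom or right point, where it enters a site outside the triangle. The completed triangle covers its sites, except for the socket at its left point. Its *type* $(\beta,\rho)$ records whether its bottom and right points are flat or plugged.

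Completed triangles of equal size with types $(\beta,\text{flat})$, $(\text{flat},\rho)$ and $(\text{plugged},\text{plugged})$ combine as $A,B,C$ into one of type $(\beta,\rho)$. So all four types are producible at every size.

A triangle with exactly one flat point can serve as $A$ or $B$ in forming type $(\text{plugged},\text{plugged})$. That type can serve as $C$ in forming type $(\text{flat},\text{flat})$. The latter can serve as $A$ in forming its own type again, forever, and the limit has domain $G$. □

# 5 No number of hands builds the tree

**Theorem 5.1.** *For all $h\ge2$, $\tau\ge1$ and $c\ge1$, the shape $\Sigma^{(c)}$ does not finitely self-assemble in any $h$-HAM system at temperature $\tau$.*

We prove the theorem in Section 5.2, after developing the necessary tool.

## 5.1 Splicing assembly trees

An *assembly tree* for a producible assembly $\alpha$ records one way of producing it. Its nodes are subsets of $\operatorname{dom}\alpha$ on which $\alpha$ is stable. The root is $\operatorname{dom}\alpha$, the leaves are single cells, and each other node is partitioned by its children, of which there are between 2 and $h$.

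A *separation* of $\alpha$ is a partition $(I,W,O)$ of its domain in which $W\ne\varnothing$ and no cell of $I$ is adjacent to a cell of $O$. Since nodes are connected, each node is *inner* (contained in $I$), *outer* (contained in $O$) or *marked* (meeting $W$). A bond is *inner* if it has an end in $I$.

The *trace* of a marked node is its intersection with $W$. The nodes with a given trace $Z$ form a chain. Let $M_Z$ be the lowest and $N_Z$ the highest. If $|Z|\ge2$, the marked children of $M_Z$ are $N_{Z_1},\ldots,N_{Z_r}$, where $r\ge2$ and the $Z_i$ are the maximal traces properly contained in $Z$.

Let $\chi$ color $Z_1,\ldots,Z_r$, and hence these children, with exactly two colors. Define $f(Z,\chi)$ to be the least total strength of inner bonds that join differently colored children of $M_Z$, over all ways of extending $\chi$ to the inner children.

**Definition 5.2.** The *profile* of an assembly tree at a separation consists of

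- the tile types on $W$;
- the family of traces; and
- for each trace $Z$ with $|Z|\ge2$, the number of inner children of $M_Z$ and all the numbers $\min(\tau,f(Z,\chi))$.

For a fixed system and a fixed set $W$, there are only finitely many profiles.

**Lemma 5.3** (Splicing). *Let $\alpha$ and $\alpha'$ have assembly trees with the same profile at separations $(I,W,O)$ and $(I',W,O')$. If $I\cap O'=\varnothing$, then the assembly that agrees with $\alpha$ on $I\cup W$ and with $\alpha'$ on $O'$ is producible.*

Intuitively, the two sides of $W$ influence each other only when pieces that meet $W$ are joined to one another. This happens fewer than $|W|$ times, and the profile records what the inner side contributes each time.

*Proof.* Use primes for the nodes of the second tree. We show by induction on $|Z|$ that the spliced assembly is producible when restricted to
$$H_Z=(N_Z\cap I)\cup Z\cup(N'_Z\cap O').$$
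The case $Z=W$ is the lemma. The spliced assembly contains all inner bonds of $\alpha$ and all non-inner bonds of $\alpha'$. Any additional bonds can only help stability.

We first produce $(M_Z\cap I)\cup Z\cup(M'_Z\cap O')$. If $|Z|=1$, this is a single tile. Otherwise, combine $H_{Z_1},\ldots,H_{Z_r}$, the inner children of $M_Z$ and the outer children of $M'_Z$. Since $M_Z$ and $M'_Z$ have equally many inner children, the number of pieces equals the number of children of $M'_Z$, which is at most $h$. To apply Observation 2.1, color the pieces with exactly two colors.

Suppose that all the $H_{Z_i}$ are red. If some inner pieces are blue, then in $M_Z$ they are bound to the other children with strength at least $\tau$. All these bonds are inner, so all are present, and all are cut by the coloring. If no inner piece is blue, then some outer pieces are, and the same argument applies in $M'_Z$.

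Suppose instead that the $H_{Z_i}$ receive both colors, according to $\chi$. The coloring cuts inner bonds of $\alpha$ of total strength at least $f(Z,\chi)$, and non-inner bonds of $\alpha'$ of some total strength $g$. Give the marked and outer children of $M'_Z$ the same colors, and color its inner children optimally. Since $M'_Z$ is stable, $f'(Z,\chi)+g\ge\tau$. The profiles agree, so $f(Z,\chi)+g\ge\tau$ as well. Thus the union is stable.

It remains to pass from $M_Z$ to $N_Z$. Each step on this path has exactly one marked child. Replay these steps in order, attaching only their inner children. Then replay the steps from $M'_Z$ to $N'_Z$, attaching only their outer children. Each replayed step uses at most $h$ pieces and is stable by the argument for the all-red case. The result is $H_Z$. □

## 5.2 Proof of Theorem 5.1

Suppose that $\Sigma^{(c)}$ finitely self-assembles in some system. Choose $N$ so that $N-1$ exceeds the number of profiles for a column of $c$ cells. A single tile grows into $\Sigma^{(c)}$ through finite producible assemblies. So some producible $\alpha$ satisfies $\Sigma_N^{(c)}\subseteq\operatorname{dom}\alpha\subseteq\Sigma^{(c)}$. Fix an assembly tree for it.

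Let $d=2^{N-1}$. For $0\le s\le N-2$, define
$$r_s=(d-2^s,\ d),\qquad P_s=r_s+\Sigma_s,\qquad R_s=r_s+\{0,\ldots,d-1\}^2 .$$
Intuitively, $P_s$ is a branch that hangs at the edge of a large hole. We need two facts about it.

First, $\Sigma\cap R_s=P_s$. Indeed, let $(x,y)\in\Sigma\cap R_s$. Bit $N-1$ of $y$ is set, so $x<d$. Then bits $s,\ldots,N-2$ of $x$ are set, so $y-d<2^s$. The condition on the remaining bits says exactly that $(x,y)\in P_s$.

Second, $r_s$ is the only point of $P_s$ adjacent to $\Sigma\setminus P_s$, and only on its west side. Indeed, a neighbor $(x,y)$ of $P_s$ outside $R_s$ has $y=d-1$ or $x=d-2^s-1$. In the first case, bit $s$ is set in both coordinates, so the point is not in $\Sigma$. In the second, the lowest $s$ bits of $x$ are set, so the point is in $\Sigma$ only if $y=d$.

Let $W_s$ be the west column of the block of $r_s$. Let $I_s=P_s^{(c)}\setminus W_s$ and $O_s=\operatorname{dom}\alpha\setminus P_s^{(c)}$. By the second fact, $(I_s,W_s,O_s)$ is a separation. By the choice of $N$, two of these separations, with indices $s<t$, have the same profile up to translation.

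Translate a copy of $\alpha$ so that $W_t$ lands on $W_s$. The translated $I_t$ lies in $R_s^{(c)}$, so by the first fact it is disjoint from $O_s$. Lemma 5.3 now gives a producible assembly with domain $(r_s+\Sigma_t)^{(c)}\cup O_s$.

This domain contains $\Sigma_N^{(c)}$, and also the block of $r_s+(2^s,0)=(d,d)$. In particular it contains $Y^{(c)}$, where
$$Y=\{(d,d),\ (d-1,d),\ (d,d-1)\}.$$
By finite self-assembly, some translate of $Y^{(c)}$ lies in $\Sigma^{(c)}$. Looking at the southwest cell of each of its three blocks, we find a translate of $Y$ in $\Sigma$.

But no point $(x,y)\in\Sigma$ has both its west and its south neighbor in $\Sigma$. This is clear if $x=0$ or $y=0$. Otherwise, suppose by symmetry that the lowest set bit of $x$ is below that of $y$. That bit is also set in $y-1$, so $(x,y-1)\notin\Sigma$. This contradiction proves the theorem. □

## 5.3 Thin rectangles

In the aTAM, a thin $k\times n$ rectangle requires $\Omega(n^{1/k}/k)$ tile types [1]. In the 2HAM, constant-height rectangles can be built from $O(\log n/\log\log n)$ tile types if the temperature may grow with $n$ [13]. Splicing shows that a growing temperature is essential.

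**Corollary 5.4.** *If a rectangle with $k$ rows and $n$ columns finitely self-assembles in a 2HAM system with tile set $T$ at temperature $\tau$, then $|T|\ge n^{1/k}/(2k(\tau+1))$.*

*Proof.* Fix an assembly tree for the rectangle, and separate it at each column, with $I$ to the west and $O$ to the east. With two hands, the traces form a binary tree on $k$ labeled leaves, and there are at most $(2k)^k$ such trees. Each of the $k-1$ branchings has no inner child and records one number in $\{0,\ldots,\tau\}$. So there are at most $(2k(\tau+1)|T|)^k$ profiles.

If $n$ is larger than this, two columns have the same profile. Splice the part west of the later column to the part east of the earlier one. The result is a producible rectangle with more than $n$ columns, which is impossible. □

Two questions remain open: (1) Does the *unscaled* gasket finitely self-assemble with two hands? Our caliper needs a second row of cells through each slanted neck, and there is none at scale 1. (2) Does Theorem 5.1 extend to every tree fractal? Our proof uses the empty space beside the branches $P_s$, and in other trees an oversized branch might be blocked.
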